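\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem*{result}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\HQ}{\mathbb H}
\newcommand{\cG}{\mathscr G}\newcommand{\cL}{\mathscr L}
\newcommand{\cN}{\mathscr N}\newcommand{\cO}{\mathscr O}
\newcommand{\cR}{\mathscr R}\newcommand{\cT}{\mathscr T}
\newcommand{\cY}{\mathscr Y}\newcommand{\cZ}{\mathscr Z}
\newcommand{\qs}{\mathcal Q}\newcommand{\qD}{\mathfrak D}
\newcommand{\nil}{\mathfrak n}\newcommand{\ii}{\mathrm i}
\newcommand{\Proj}{\mathrm P}\newcommand{\Sc}{S^{\C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\tp}{\otimes}\newcommand{\ds}{\oplus}
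\DeclareMathOperator{\id}{id}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\GL}{GL}
\newcommand{\step}[2]{\smallbreak\noindent\textbf{Step #1: #2.}}

\begin{document}
\title[The Feix--Kaledin construction in arbitrary codimension]
{Totally complex submanifolds and the Feix--Kaledin construction in arbitrary
codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify germs of quaternionic manifolds $M$ along totally complex
submanifolds $S$ of any dimension with holomorphic twistor lift, assuming no
symmetry. Once a normal splitting is chosen, the twistor space is glued
canonically from its germ along the lift and a convergent series of tensor
fields on $S$, on which no differential equation is imposed.

For a quaternionic circle action, this classifies the germ along every
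non-triholomorphic fixed component, and the germ at every fixed point. The
construction of A.~Bor\'owka and D.~Calderbank~\cite{BC} is the case of a
component with $\dim S=\frac12\dim M$. We show that this is the only case in
which the c-projective structure and the bundles with connection induced on
$S$ determine the germ.
\end{abstract}
\maketitle

\section*{Introduction}

A real-analytic K\"ahler metric on a complex manifold $S$ extends to a
circle-invariant hyperk\"ahler metric near the zero section of $T^*S$. This
theorem and its hypercomplex counterpart are due to B.~Feix~\cite{Feix,Feix2}
and D.~Kaledin~\cite{Kal}. They can be read as descriptions of these geometries
near a half-dimensional fixed submanifold of a circle action which rotates the
complex structures. A.~Bor\'owka and D.~Calderbank~\cite[Theorems~3 and~4]{BC}
obtained the corresponding result for quaternionic manifolds. From a
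c-projective $2n$-manifold $S$ and a line bundle with connection, both of type
$(1,1)$, they built a quaternionic $4n$-manifold with a circle action fixing
$S$. They also showed that every $2n$-dimensional fixed component without
triholomorphic points has a neighbourhood of this form.

Later work has treated quaternionic K\"ahler metrics~\cite{Bor}, compatible
complex structures~\cite{Bor2} and symmetries~\cite{BW} on these manifolds. In
the hyperk\"ahler case M.~Mayrand~\cite{May} dispensed with the circle action,
and constructed metrics near complex Lagrangian submanifolds. In all these
results $S$ has half the dimension of the ambient manifold. Fixed components
are often smaller than this. K.~Hasegawa~\cite{Has} has shown that they are
always quaternionic or totally complex, but to our knowledge their
neighbourhoods have not been classified.

Here we remove both the restriction on the dimension and the assumption of
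symmetry, and we obtain a bijective correspondence. The main observation is
that the twistor lines through a point of the twistor space define an
exponential map, and that the transition function between the exponential maps
at two antipodal points decays to the identity at both of them. Every real
transition function with this decay occurs, and a Cayley transform turns these
functions into a vector space of \emph{potentials}. In the situation
of~\cite{BC} that vector space is zero.

Several ideas are borrowed. Gluing a twistor space from two conjugate halves is
the method of P.~Deligne (see~\cite{Sim1}) and of~\cite{Feix,BC,May}. Our
exponential map refines the flat projective structure on the space of twistor
lines through a point, which is used in~\cite[\S3.2]{BC}. C.~Simpson~\cite{Sim2}
described formal hypercomplex germs by mixed twistor structures (see
also~\cite{Kal}), and our potential is a convergent nonlinear analogue of the
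operator $\delta$ in Deligne's splitting of a mixed Hodge structure~\cite{CKS}.
When $S$ is a point, our result is a higher-dimensional relative of
M.~Mishustin's normal form for neighbourhoods of rational curves in
surfaces~\cite{Mis,FL}. The Cayley transform is the one underlying Poincar\'e's
generating function~\cite{Wei}.

Section~\ref{s:over} describes the construction and states the results: the
general correspondence (Theorem~\ref{t:main}), the normalization which removes
an auxiliary twist (Theorem~\ref{t:unimod}), and the classification near fixed
components (Theorem~\ref{t:circle}). Section~\ref{s:back} contains the twistor
theory we need, and Section~\ref{s:detail} the proofs. In Section~\ref{s:ex} we
recover the construction of~\cite{BC}, show that its rigidity fails in every
higher codimension, and give normal forms at a point. The latter cover
triholomorphic fixed points, as well as hyperk\"ahler and quaternionic K\"ahler
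metrics.

\section{Overview of the construction and results}\label{s:over}

\subsection{Totally complex submanifolds and twistor cones}\label{s:cones}

Let $(M,\qs)$ be a quaternionic $4n$-manifold~\cite{Sal}; for $n=1$ this means
a self-dual conformal manifold. Let $Z$ be its twistor space, with real
structure $\rho$. A \emph{twistor line} is a rational curve in $Z$ with normal
bundle $\cO(1)\tp\C^{2n}$.

A connected submanifold $S$ of dimension $2m$ is \emph{totally complex} if it
is equipped with a section $J$ of $Z|_S$ such that $J(TS)=TS$, while $I(TS)\cap
TS=0$ for all $I\in\qs$ anticommuting with $J$. We always require that $J\colon
S\to Z$ be holomorphic. This is automatic unless $m=1$ (Lemma~\ref{l:tc}), and
it holds for the fixed components considered below. We allow $m=0$, and put
$r=n-m$.

A \emph{cone} over a complex manifold $Y$ is the complement $\cY$ of the zero
section in a holomorphic line bundle $\cO(-1)\to Y$. The tangent spaces to
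$\cY$ along one fibre are all identified with the corresponding fibre of
$\cT:=(J^1\cO(1))^*$. Local coordinates on $\cY$ of degree one, which we call
\emph{homogeneous coordinates}, trivialize $\cT$.

\begin{defn}
A \emph{twistor cone} is a cone $\cZ\to Z$, of degree $-1$ on twistor lines,
with an antiholomorphic, fibrewise antilinear lift $j$ of $\rho$ such that
$j^2=-1$. It is \emph{standard} if it has a holomorphic volume form $\nu$,
homogeneous of degree $2n+2$, with $j^*\nu=\bar\nu$.
\end{defn}

Twistor cones play the role of the twisted Swann bundles of~\cite{PPS}. The
standard cone is a $(2n+2)$th root of $K_Z$, with $j$ a lift of the action of
$\rho$ on $K_Z$. Over a ball in $M$ it exists, and $(\cZ,j,\pm\nu)$ is unique
up to an isomorphism which is itself unique up to sign.

\begin{remark}
We allow cones, and the bundles $L,F,W$ below, to be defined only locally, with
transition maps satisfying the cocycle condition up to a common sign. Maps
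between them are defined up to the same sign. Our constructions are local on
$S$ and commute with $-1$, so they are unaffected. With this convention every
$M$ has a canonical standard cone, to which circle actions lift, possibly with
half-integral weights.
\end{remark}

Over a twistor line $u$, a twistor cone is the complement of the origin in the
plane $H_u:=H^0(u,\cO(1))^*$. The bundle $\cT|_u$ is trivial
(see~\S\ref{s:W}), so $W_u:=H^0(u,\cT)$ is identified with $\cT_\zeta$ for
every $\zeta\in u$. It contains $H_u$, as the constant vector fields on that
plane. Over $M$, the map $j$ makes $H\subset W$ into quaternionic vector
bundles.

If $S$ is totally complex, let $L$ be the restriction of $\cO(-1)$ to
$J(S)\cong S$. Then $H|_S=L\ds jL$, and the tangent spaces to
$L^\times\subset\cZ$ form a subbundle $A=(J^1L^*)^*$ of $W|_S$ with $A\cap
jA=0$. A \emph{splitting} is a real-analytic $j$-invariant subbundle $F$, of
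complex rank $2r$, such that
\[
W|_S=A\ds jA\ds F.
\]
Splittings always exist, since real-analytic bundles have real-analytic
metrics~\cite{Gra}.

\subsection{The flat model}

For $M=\HQ\Proj^n$ the standard cone is $\C^{2n+2}\setminus0$. A decomposition
$\C^{2n+2}=A\ds jA\ds F$ gives a totally complex submanifold
$S=\Proj(A)\cong\C\Proj^m$ with a splitting. Write a general point of the cone
as
\begin{equation}\label{eq:w}
w=(a,b,f),\qquad a=s\,(1,z),\quad b=t\,(1,\tilde z),\qquad z,\tilde z\in\C^m.
\end{equation}
Fixing $(z,\tilde z)$ and setting $f=0$ gives a twistor line, with \emph{north
pole} $t=0$ and \emph{south pole} $s=0$. These lines are parametrized by the
complexification of $S$.

We may try to deform the cone by regluing along the equators $|s|=|t|$, using
monomials $s^{-p}t^{-q}f^I$. Those with $q\leq0$ are holomorphic at the north
pole, and those with $p\leq0$ at the south pole. This suggests two kinds of
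data: a germ at the north pole, whose conjugate will serve at the south pole,
and a series in the remaining monomials, with $p,q\geq1$.

\subsection{The general construction}\label{s:constr}

Let $S$ be a connected complex $m$-manifold and $L\to S$ a holomorphic line
bundle. Let $F\to S$ be a real-analytic complex vector bundle of rank $2r$ with
a quaternionic structure $j$. Extend $j$ to
\[
V=L\ds\bar L\ds F
\]
by $j\sigma=\bar\sigma$ and $j\bar\sigma=-\sigma$ for $\sigma\in L$, and put
$n=m+r$.

\step1{Caps} Let $Y$ be the germ along $S$ of a complex $(2n+1)$-manifold
containing $S$ as a closed complex submanifold, and let $\cY\to Y$ be a cone
with $\cY|_S=L^\times$. Let
\[
e\colon V\to\cY
\]
be the germ along $L^\times$ of a real-analytic, fibrewise holomorphic,
$\C^\times$-equivariant map which is the identity on $L^\times$. The
holomorphic bundle $W:=\cT|_S$ contains $A=(J^1L^*)^*$, and the fibre
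derivative of $e$ along $L^\times$ is a bundle map $\iota\colon V\to W$.

Given holomorphic coordinates $z^l$ on $S$ and a local holomorphic section
$\sigma\colon S\to L^\times$, the section $\sigma$ and its derivatives
$\partial_l\sigma$ form a frame of $A$. Define an antilinear map $j\colon A\to
W$ by
\begin{equation}\label{eq:j}
j\sigma=\iota(\bar\sigma),\qquad
j(\partial_l\sigma)=\dbar_{l}\,\iota(\bar\sigma).
\end{equation}
By the Leibniz rule this is independent of the choices.

\begin{defn}
The data $(S,L,F,\cY,e)$ form a \emph{cap} if $A+jA+\iota(F)=W$.
\end{defn}

This is an open condition on $e$. The sum is then direct, $\iota$ embeds $V$ in
$W$, and $j$ extends to a quaternionic structure on $W$. Let $D$ be the unique
connection on $W$ with $D^{0,1}=\dbar$ and $Dj=0$. Its curvature has type
$(1,1)$, and \eqref{eq:j} gives
\begin{equation}\label{eq:Dsigma}
D\sigma=dz^l\tp\partial_l\sigma.
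\end{equation}

\step2{Potentials} Extend all these objects holomorphically to a neighbourhood
$\Sc$ of the diagonal in $S\times\bar S$, with $j$ extended
antiholomorphically. Let $(z,\tilde z)$ be the induced coordinates on $\Sc$,
centred at a point of $S$. Let $(s,t,f)$ be the fibre coordinates on $V$ given
by $\sigma$, $\bar\sigma$ and a real-analytic quaternionic frame of $F$. Denote
by $\cN$ the open subset $st\neq0$ of the total space of $V\to\Sc$.

Formula~\eqref{eq:w} defines homogeneous coordinates $w$ on $\cN$, in which
$j(a,b,f)=(-\bar b,\bar a,jf)$ is a constant antilinear map. The vectors
$\partial/\partial a$, their images under $j$, and the frame of $F$ make up the
\emph{coordinate frame} of $W$. In this frame $\iota(w)$ has components $w$.

A function, or a section of the pullback of $W$, is \emph{regular} if, in each
such coordinate system, it is a convergent power series in
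\[
x=(z,\tilde z,s^{-1},t^{-1},f).
\]
It \emph{decays} if it is also divisible by $s^{-1}t^{-1}$. By scaling, a
homogeneous regular function converges on a region
$|f|<\varepsilon\min(|s|,|t|)$. We write $\varphi^*=\overline{\varphi\circ
j^{-1}}$ for functions and $X^*=j\circ X\circ j^{-1}$ for sections of $W$.
Objects fixed by $*$ are called \emph{real}.

\begin{defn}
A \emph{potential} is a real decaying section $X$ of $W$ which is homogeneous
of degree one. It is \emph{trace-free} if $\tr X:=\sum_l\partial
X_F^l/\partial f^l$ vanishes, where $X_F$ is the component of $X$ in $F$.
\end{defn}

Thus a potential is a real convergent series $\sum_{p,q\geq1}X_{pq}$ of
real-analytic tensor fields
\[
X_{pq}\in\Gamma\bigl(S,\,\Sym^{p+q+1}F^*\tp L^p\tp\bar L^q\tp W\bigr),
\]
and the trace condition is algebraic. If $r=0$, the only potential is zero.
Regard $f$ as the tautological section of $F\subset W$. Since $\tr(gf)=2rg+f\cdot
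\partial_fg$, every potential is uniquely $X_0+gf$, where $X_0$ is a trace-free
potential and $g$ is a real decaying function of degree zero. We call $X_0$ the
\emph{trace-free part} of $X$.

\step3{The transition function} The $W$-valued $1$-form $\theta=D(\iota(w))$
identifies $T\cN$ with the pullback of $W$ near $f=0$, so that $D$ becomes a
holomorphic affine connection there. Write $w\boxplus\xi$ for the point at time
one on the geodesic from $w$ with initial velocity $\xi$. A potential $X$
determines a germ of biholomorphism $\Phi$ of $\cN$ along $f=0$ by
\begin{equation}\label{eq:cayley}
\Phi\bigl(w\boxplus(-\ii X(w))\bigr)=w\boxplus\ii X(w).
\end{equation}
By Lemma~\ref{l:cayley}, $\Phi$ is the identity to first order along $f=0$, and
$j\Phi j^{-1}=\Phi^{-1}$.

\step4{Gluing} Take two copies $\cN_\pm$ of $\cN$, and let $\bar\cY$ be $\cY$
with the opposite complex structure. Glue according to the diagram
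\[
\cY\xleftarrow{\quad e\quad}\cN_+\xrightarrow{\quad\Phi\quad}\cN_-
\xrightarrow{\ e\circ j^{-1}\ }\bar\cY .
\]
The gluing takes place between germs along the sphere bundle $K=\Proj(L\ds\bar
L)\to S$. The outer pieces cover neighbourhoods of the north and south poles in
$K$, and the inner pieces cover the complement of the poles. We obtain a cone
$\cZ\to Z$ with $K\subset Z$, and charts $e_\pm\colon\cN_\pm\to\cZ$ with
$e_+=e_-\circ\Phi$. Because $j\Phi j^{-1}=\Phi^{-1}$, there is an
antiholomorphic map $j$ of $\cZ$ with $j\circ e_\pm=e_\mp\circ j$.

\begin{thm}\label{t:main}
For any cap and any potential, $\cZ$ is, near $K$, a twistor cone of a
quaternionic $4n$-manifold $M$ which contains $S$ as a totally complex
submanifold with splitting $F$.

Conversely, the germ along $S$ of any quaternionic manifold with a twistor
cone, a totally complex submanifold $S$ and a splitting arises in this way from
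a canonical cap and potential. Isomorphisms of such germs correspond
bijectively to isomorphisms of caps which preserve the potentials.
\end{thm}
\begin{proof}
The first assertion is Proposition~\ref{p:twistor}. Proposition~\ref{p:converse}
assigns to any germ a cap and a potential from which the construction recovers
it. By Proposition~\ref{p:charts}, a constructed germ is assigned the data from
which it was built. Both procedures are natural. An isomorphism of germs
intertwines the charts $e_\pm$, so it is the map glued from the isomorphism of
data which it induces.
\end{proof}

To classify quaternionic manifolds alone, we must recognize the standard cones.
Let $\nu$ be a holomorphic volume form on $\cY$ of degree $2n+2$. Write
$e^*\nu=\Delta\,dw$, where $dw$ is the coordinate volume form on $\cN$. Call
the cap \emph{unimodular} if $\nu$ can be chosen so that $\Delta$ is regular
and $\Delta-\Delta^*$ decays. A change of coordinates multiplies $dw$ by a real
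function of $(z,\tilde z)$, so this condition is invariant.

\begin{thm}\label{t:unimod}
If $\cZ$ is standard, the cap is unimodular. For a unimodular cap, every
trace-free potential is the trace-free part of exactly one potential for which
$\cZ$ is standard.

Hence germs of quaternionic manifolds along totally complex submanifolds with a
splitting correspond bijectively, up to isomorphism, to unimodular caps with a
trace-free potential.
\end{thm}

\subsection{Fixed components of circle actions}\label{s:circ}

Let $S$ be a component of the fixed set of a quaternionic circle action. The
circle rotates the twistor lines over $S$ with a constant \emph{weight}
$k\geq0$, and $S$ is \emph{triholomorphic} if $k=0$. For $k\geq1$, let $J$ be
the fixed point of each line at which the tangent to the line has weight $+k$.
We call $S$ \emph{extremal} if all the weights of $TZ$ along $J(S)$ are
nonnegative.

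Components with $k\geq1$ and $\dim S=2n$ are extremal. Moreover, any nontrivial
isometric circle action on a compact positive quaternionic K\"ahler manifold
has an extremal component. Indeed, the weights are nonnegative at one extremum
of a moment map on the Fano manifold $Z$, whereas over a triholomorphic point
they are symmetric about zero.

A \emph{c-projective structure} $\Pi_c$ on a complex $m$-manifold is a class of
torsion-free complex connections, whose symbols $\Gamma_{lp}^q$ in holomorphic
coordinates are defined modulo terms $\delta_l^q\gamma_p+\delta_p^q\gamma_l$.
If real-analytic, it amounts to a holomorphic family of projective structures
on the leaves $\tilde z=\mathrm{const}$ of $\Sc$. It has \emph{type $(1,1)$} if
these are flat~\cite[\S2.6]{BC}. For $m=1$ we include projective atlases on the
leaves in the structure, as in~\cite[\S2.7]{BC}. Let $\cO_S(1)$ be a local
$(m+1)$th root of $\bigwedge^mT^{1,0}S$.

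\begin{defn}
\emph{Linear data} of weight $k\geq1$ on $S$ consist of the following
real-analytic objects:
\begin{itemize}
\item a c-projective structure $\Pi_c$ of type $(1,1)$;
\item a line bundle $L$, on which the circle acts with weight $-k/2$, and a
connection $\nabla$ on $\cL=L^*\tp\cO_S(-1)$ with curvature of type $(1,1)$;
\item a quaternionic vector bundle $(F,j)$ with a fibrewise circle action whose
weights lie in $(k/2+\Z)\setminus\{\pm k/2\}$, and an invariant connection
preserving $j$, with curvature of type $(1,1)$.
\end{itemize}
\end{defn}

The first two items define a connection on $A=(J^1L^*)^*$
(Lemma~\ref{l:cproj}). Hence linear data define a connection $D$ of type
$(1,1)$ on $W=A\ds\bar A\ds F$. We call them \emph{unimodular} if $D$ preserves
a volume form on $W$.

Suppose that the weights of $F$ lie strictly between $-k/2$ and $k/2$. Then the
holomorphic bundle $N=L^*\tp(\bar A\ds F)$ has weights in $\{1,\dots,k\}$, and
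\[
\nil=\bigoplus_{d=2}^k\bigl(\Sym^d(L\tp F^*)\tp N\bigr)^{S^1}
\]
is a bundle of nilpotent Lie algebras. The corresponding bundle of groups $\cG$
consists of the equivariant polynomial automorphisms of the fibres of $N$ whose
linear part is the identity.

\begin{thm}\label{t:circle}
Let $0\leq m\leq n$ and $k\geq1$.
\begin{enumerate}
\item Any linear data of weight $k$, together with any invariant potential,
determine a quaternionic $4n$-manifold with a circle action. It has $S$ as a
fixed component of weight $k$, and its quaternionic connections induce $\Pi_c$
on $S$.
\item Every fixed component of weight $k$ is totally complex, has a unique
invariant splitting, and carries canonical unimodular linear data. Equivariant
germs along such components correspond bijectively, up to isomorphism, to
equivariant unimodular caps with an invariant trace-free potential.
\item Equivariant germs along extremal components of weight $k$ correspond
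bijectively, up to isomorphism, to triples consisting of
\begin{itemize}
\item unimodular linear data in which the weights of $F$ lie in $(-k/2,k/2)$;
\item a real-analytic form $\beta\in\Omega^{0,1}(S,\nil)$ with
$\dbar\beta+\frac12[\beta,\beta]=0$;
\item an invariant trace-free potential.
\end{itemize}
\end{enumerate}
\end{thm}

In (2), a cap is \emph{equivariant} if the circle acts on $L$ and $F$ as for
linear data, acts holomorphically on the cone $\cY$, and commutes with $e$.
Triholomorphic components are treated only near each of their points, in
Corollary~\ref{c:point}.

\section{Background on twistor cones}\label{s:back}

\subsection{Twistor lines}\label{s:W}

We use the inverse twistor construction in the following form; see
\cite{AHS,HKLR,LeB,PP} and~\cite[\S1.3]{BC}.

\begin{result}
Let $\rho$ be an antiholomorphic involution of a complex $(2n+1)$-manifold $Z$.
The $\rho$-invariant twistor lines on which $\rho$ acts freely form a
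quaternionic $4n$-manifold, and the natural map from its twistor space to $Z$
is a local biholomorphism.
\end{result}

By Kodaira's theorem~\cite{Kod}, the twistor lines near a given line $u$ form a
complex $4n$-manifold $M^\C$ with tangent space $H^0(u,N_u)$, where $N_u$ is
the normal bundle. Given a twistor cone, there is an exact sequence
\begin{equation}\label{eq:seq}
0\to H_u\tp\cO\to\cT|_u\to N_u\tp\cO(-1)\to0 .
\end{equation}
The outer terms are trivial and $H^1(u,\cO)=0$, so $\cT|_u$ is trivial. (The
resulting bundle $W$ is the familiar bundle of local twistors.) With $E=W/H$,
we obtain $TM^\C=\Hom(H,E)$. Real tangent vectors are the homomorphisms which
commute with $j$, and $\qs$ acts through $H$. Quaternionic connections are the
torsion-free tensor product connections. If $J\in Z$ corresponds to the line
$L\subset H_u$, then restriction to $L$ identifies $(T_uM,J)$ with
$\Hom(L,E_u)$.

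The first part of the next lemma is well known in the metric case
(cf.~\cite{AM}).

\begin{lemma}\label{l:tc}
In the definition of a totally complex submanifold, $J$ is automatically
holomorphic if $m\neq1$. A complex submanifold of $Z$ which projects
diffeomorphically onto a submanifold $S\subset M$ makes $S$ totally complex if
and only if $A\cap jA=0$.
\end{lemma}
\begin{proof}
If $J(TS)=TS$, then $TS=\Hom(L,E')$ for a subbundle $E'\subset E$ of rank $m$.
A nonzero $I\in\qs$ anticommuting with $J$ interchanges $L$ and $jL$, so
$I(TS)=\Hom(L,jE')$. Thus $I(TS)\cap TS=0$ if and only if $E'\cap jE'=0$. For a
complex submanifold of $Z$ as in the statement, we have $A\cap H=L$ and
$E'=(A+H)/H$. The second assertion follows.

For the first, let $\ell$ span the annihilator of $L$, so that
$T^{0,1}S=\ell\tp jE'$. Take $\xi_l=\ell\tp\eta_l$ $(l=1,2)$ with
$\eta_1,\eta_2$ independent sections of $jE'$. For a quaternionic connection
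$\qD$ and $\sigma\in L$,
\[
[\xi_1,\xi_2](\sigma)=(\qD_{\xi_1}\ell)(\sigma)\,\eta_2
-(\qD_{\xi_2}\ell)(\sigma)\,\eta_1 .
\]
The left side lies in $E'$ and the right side in $jE'$, so both vanish. Hence
$\qD^{0,1}$ preserves $L$ along $S$, which says that $J$ is holomorphic.
\end{proof}

\subsection{Exponential maps}\label{s:exp}

Let $\zeta\in u$, and let $\sigma\in\cZ$ lie over $\zeta$. The twistor lines
through $\zeta$ form a submanifold of $M^\C$ with tangent space
$H^0(u,N_u(-\zeta))$. As $N_u(-\zeta)$ is trivial, the map $u'\mapsto T_\zeta
u'$ is a local biholomorphism from this submanifold to $\Proj(T_\zeta Z)$.

Suppose that $\xi\in\cT_\zeta$ and $\sigma$ span a plane close to $H_u$. There
is then a unique line $u'$ through $\zeta$ and close to $u$ for which this
plane is $H_{u'}\subset W_{u'}\cong\cT_\zeta$. We define $\Exp_\zeta(\xi)$ to
be the vector $\xi$, regarded as a point of $H_{u'}\setminus0\subset\cZ$. This
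map is homogeneous, and holomorphic in $(\zeta,\xi)$. It is the identity on
$H_u\setminus\C\sigma$, and $j\circ\Exp_\zeta=\Exp_{\rho(\zeta)}\circ j$.

\begin{lemma}\label{l:exp}
\textup{(i)} If $y$ are homogeneous coordinates near $\sigma$, used also to
trivialize $\cT$, then
\[
y\bigl(\Exp_\zeta(s\sigma+\xi)\bigr)=s\sigma+\xi+s^{-1}R,
\]
where $R$ is holomorphic in $(\sigma,\xi,s^{-1})$ near $s^{-1}=0$.

\textup{(ii)} The derivative of $\Exp_\zeta$ at a point of $H_u$ over
$\zeta'\neq\zeta$ is the canonical isomorphism $\cT_\zeta\cong
W_u\cong\cT_{\zeta'}$.
\end{lemma}
\begin{proof}
The curve $c\mapsto\sigma+c\xi$ in $H_{u'}\setminus0\subset\cZ$ depends
holomorphically on $(\sigma,\xi)$, and has velocity $\xi$ at $c=0$. Its
coordinates are therefore $\sigma+c\xi+c^2R$. Putting $c=s^{-1}$ and multiplying
by $s$ gives (i).

For $\eta\in\cT_\zeta$, the derivative of $\Exp_\zeta$ in the direction $\eta$
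along $H_u\setminus\C\sigma$ has degree zero, and so is a section of $\cT$ over
$u\setminus\zeta$. Differentiating (i) with respect to $\xi$ shows that this
section extends over $\zeta$ with value $\eta$. This proves (ii).
\end{proof}

\subsection{Gluing germs and singular equations}

The following standard fact ensures that Step~4 gives a Hausdorff manifold.

\begin{lemma}\label{l:glue}
Let a manifold $K$ be covered by open sets $K_\alpha$, each a closed
submanifold of a complex manifold $Z_\alpha$. Suppose given germs of
biholomorphisms $Z_\alpha\to Z_{\alpha'}$ along $K_\alpha\cap K_{\alpha'}$,
which are the identity on $K$ and satisfy the cocycle condition. Then these
germs glue to a unique germ of a Hausdorff complex manifold along $K$.
\end{lemma}
\begin{proof}
Germs of smooth functions on the $Z_\alpha$ form a fine sheaf on $K$. As in
Whitney's embedding theorem, finitely many of its sections embed $K$ properly
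in some $\R^d$ and immerse each germ $Z_\alpha$. The images define a section
over $K$ of the sheaf of germs of submanifolds of $\R^d$ with a complex
structure. A section of a sheaf over a closed subset of a paracompact space
extends to a neighbourhood~\cite[II.3.3.1]{God}. The same fact, applied to
germs of maps, gives uniqueness.
\end{proof}

We also need a theorem of R.~G\'erard and H.~Tahara~\cite{GT}.

\begin{result}
Let $B(\tau,x,\varphi,v)$ be holomorphic near the origin of
$\C\times\C^d\times\C\times\C^d$. Suppose that $B$ and $\partial_vB$ vanish at
$(0,x,0,0)$ for all $x$, and that $\partial_\varphi B(0)$ is not a positive
integer. Then $\tau\partial_\tau\varphi=B(\tau,x,\varphi,\partial_x\varphi)$
has a unique holomorphic solution near the origin with $\varphi(0,x)=0$.
\end{result}

\section{Details of the construction and proofs}\label{s:detail}

\subsection{Decaying maps}

We work in the coordinates of Step~2. A homogeneous function is
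\emph{holomorphic at $s=\infty$} if it extends holomorphically in $(z,\tilde
z,s^{-1},t,f)$ to a neighbourhood of $(0,0,0,1,0)$. Holomorphicity at
$t=\infty$ is defined in the same way, and $*$ interchanges the two notions.

\begin{lemma}\label{l:laurent}
Let $\varphi$ be a homogeneous holomorphic germ along $\{z=\tilde z=0,\ f=0\}$
in $\cN$. If $\varphi$ is holomorphic at $s=\infty$ and at $t=\infty$, it is
regular. If it also vanishes on $s^{-1}=0$ and on $t^{-1}=0$, it decays.
\end{lemma}
\begin{proof}
Each Taylor coefficient of $\varphi$ with respect to $(z,\tilde z,f)$ is a
homogeneous holomorphic function of $(s,t)\in(\C^\times)^2$. Its Laurent series
contains no positive power of $s$ or $t$, and in the second case only negative
powers. Cauchy's estimates on the torus $|s|=|t|=1$ show that the resulting
power series in $x$ converges.
\end{proof}

The translation $a\mapsto a+\alpha$ acts by
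\begin{equation}\label{eq:transl}
s^{-1}\mapsto\frac{s^{-1}}{1+\alpha^0s^{-1}},\qquad
z^l\mapsto\frac{z^l+\alpha^ls^{-1}}{1+\alpha^0s^{-1}},
\end{equation}
and similarly for $b$. Hence small translations of $w$, and the vector fields
$\partial_a,\partial_b,\partial_f$, extend holomorphically over the
hypersurfaces $s^{-1}=0$ and $t^{-1}=0$, and preserve them.

A \emph{decaying map} is a map $w\mapsto w+\varphi(w)$, where $\varphi$ decays
and has degree one. By~\eqref{eq:transl} it is a germ of biholomorphism in the
variables $x$, which multiplies $s^{-1}$ and $t^{-1}$ by units. It follows that
decaying maps form a group. Homogeneity forces $\varphi=O(|f|^3)$, so they are
the identity to first order along $f=0$.

\begin{lemma}\label{l:cayley}
For any cap, \eqref{eq:cayley} is a bijection between potentials $X$ and
decaying maps $\Phi$ with $j\Phi j^{-1}=\Phi^{-1}$.
\end{lemma}
\begin{proof}
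Let $\Gamma$ be the connection matrix of $D$ in the coordinate frame.
By~\eqref{eq:Dsigma} and its conjugate, $\Gamma$ annihilates $L\ds\bar L$. So
for a curve in $\cN$ we have $\theta(\dot w)=\dot w+\Gamma(\dot w)f$. The matrix
$\Gamma$ is a combination of the forms
\[
dz^l=s^{-1}(da^l-z^lda^0),\qquad d\tilde z^l=t^{-1}(db^l-\tilde z^ldb^0).
\]
Hence $\theta$ is invertible near $f=0$. The geodesic equations $\theta(\dot
w)=\eta$ and $\dot\eta+\Gamma(\dot w)\eta=0$ form a holomorphic system for $x$,
$\eta$ and the displacement of $w$, and this system is stationary where
$\eta=0$. Therefore
\begin{equation}\label{eq:delta}
w\boxplus\xi=w+\delta(x,\xi),\qquad \delta(x,0)=0,\qquad
\delta(x,\xi)=\xi\ \text{ if }s^{-1}=t^{-1}=0,
\end{equation}
with $\delta$ holomorphic near the origin. The operation $\boxplus$ commutes
with scaling and with $j$.

If $X$ decays and has degree one, \eqref{eq:delta} shows that
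$\Psi_X(w):=w\boxplus X(w)$ is a decaying map. So is $\Phi_X:=\Psi_{\ii
X}\circ\Psi_{-\ii X}^{-1}$. Conversely, for a decaying map $\Phi=\id+\varphi$,
equation~\eqref{eq:cayley} reads
\[
\delta(x,\ii X)-\delta(x,-\ii X)-\varphi\bigl(w+\delta(x,-\ii X)\bigr)=0 .
\]
The left side is holomorphic in $(x,X)$, with $X$-derivative $2\ii\id$ at the
origin. There is thus a unique regular solution with $X(0)=0$. By uniqueness it
has degree one and vanishes where $s^{-1}t^{-1}=0$, and the local solutions
agree on overlaps. Finally $j\Phi_Xj^{-1}=\Phi_{-X^*}=\Phi_{X^*}^{-1}$, so the
two reality conditions correspond.
\end{proof}

\subsection{The twistor space}

Choose homogeneous coordinates $y$ on $\cY$ which restrict to $(a,0)$ on
$L^\times$. In the resulting trivialization of $W$, the vector $\iota(w)$ has
components
\[
\lambda(w)=(a,0)+t\,v(z,\tilde z)+G(z,\tilde z)f .
\]
By homogeneity $y\circ e$ is $s$ times a holomorphic function of $(z,\tilde
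z,t/s,f/s)$. Taylor expansion gives
\begin{equation}\label{eq:asymp}
y\circ e=\lambda+s^{-1}R,\qquad R\text{ holomorphic at }s=\infty .
\end{equation}
By~\eqref{eq:j}, $v$ and $\partial v/\partial\tilde z^l$ represent $j\sigma$
and $j(\partial_l\sigma)$. Hence we have the following.
\begin{equation}\label{eq:jac}
\parbox{.8\textwidth}{At $s^{-1}=0$, $f=0$, the derivatives with respect to $w$
of any map of the form~\eqref{eq:asymp} are the vectors of the coordinate frame
of $W$.}
\end{equation}

\begin{prop}\label{p:twistor}
Step~4 defines a twistor cone of a quaternionic manifold $M$, in which $S$ is
totally complex with splitting $F$. The bundle $(W,j)$ of the cap is the bundle
$(W|_S,j)$ of\/ \textup{\S\ref{s:cones}}.
\end{prop}
\begin{proof}
By~\eqref{eq:jac}, $e$ is a local biholomorphism where $f=0$ and $t/s$ is small
and nonzero. Since $j\sigma\notin A$, it also embeds a neighbourhood of the
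north poles of $K$ into $Y$. So Lemma~\ref{l:glue} applies, and yields $Z$ and
$\cZ$. The map $j$ covers an involution $\rho$ which is antipodal on the fibres
of $K$.

For $u\in\Sc$ near $S$, the maps $e_\pm$ agree on $f=0$ and embed
$(L\ds\bar L)_u\setminus0$ as the cone over a rational curve, which we also call
$u$. The vector fields $\partial/\partial w$ of the two charts agree along this
cone, since $\Phi$ is the identity there to first order. They trivialize
$\cT|_u$ away from the poles. By~\eqref{eq:jac} they extend to a frame at the
north pole, and by applying $j$ they extend to a frame at the south pole. In
this trivialization $H_u$ is a constant subspace. So~\eqref{eq:seq} shows that
$u$ is a twistor line.

The inverse twistor construction now gives $M$, with $K=Z|_S$, and the north
poles form a holomorphic section $J$. For $u\in S$, the frame
$\partial/\partial w$ of $W_u$ evaluates at the north pole to the coordinate
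frame. Since $je_\pm=e_\mp j$, the two maps called $j$ act on it by the same
matrix. Thus $W|_S=A\ds jA\ds F$, and Lemma~\ref{l:tc} completes the proof.
\end{proof}

For $u\in\Sc$, let $\zeta_0(u)$ and $\zeta_\infty(u)$ be its north and south
poles.

\begin{prop}\label{p:charts}
For $w\in V_u\subset W_u$, the charts of Step~4 are
\begin{equation}\label{eq:charts}
e_-(w)=\Exp_{\zeta_0(u)}(w),\qquad e_+(w)=\Exp_{\zeta_\infty(u)}(w).
\end{equation}
\end{prop}
\begin{proof}
Near the north pole $e_-=e\circ\Phi^{-1}$. As $\Phi^{-1}$ is a decaying map,
\eqref{eq:transl} shows that $y\circ e_-$ also has the form~\eqref{eq:asymp}.
The chart $e_-$ extends over $s=0$ by construction. So for fixed $u$ and small
$f$, the map
\[
P(s,c)=e_-(u;s,c,cf)
\]
is defined for all $s$ and all $c\neq0$. By~\eqref{eq:asymp} and homogeneity,
it extends holomorphically to $\C^2\setminus0$, with $y(P(1,c))=
\lambda(u;1,c,cf)+O(c^2)$.

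For $f=0$ the map $P$ parametrizes the cone over $u$. Hence for small $f$ it
parametrizes the cone over a nearby twistor line $u'$ through $\zeta_0(u)$.
Being holomorphic of degree one, $P\colon\C^2\setminus0\to H_{u'}$ is linear.
Its derivative at $(1,0)$ is $(s,c)\mapsto\iota(u;s,c,cf)$. By the definition
of $\Exp$, this is the first formula. The second follows by applying $j$.
\end{proof}

\subsection{The converse}

\begin{prop}\label{p:converse}
Let $\cZ$ be a twistor cone of $M$, and $S$ a totally complex submanifold with
a splitting $F$. Put $V=H|_S\ds F$ and define $e_\pm$ by~\eqref{eq:charts}.
Then the germs of $\cZ$ and $e_+$ along $L^\times$ form a cap, and
$\Phi=e_-^{-1}\circ e_+$ is a decaying map with $j\Phi j^{-1}=\Phi^{-1}$. Near
$Z|_S$, the cone $\cZ$ is obtained from this cap and the potential of $\Phi$.
\end{prop}
\begin{proof}
As $J(S)$ is a complex submanifold, $S$ is real-analytic, and its inclusion
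extends to a map $\Sc\to M^\C$. By analytic continuation, the line
$u=(z,\tilde z)$ meets $J(S)$ at a point $\zeta_0(u)$ depending only on $z$.
It meets $\rho(J(S))$ at a point $\zeta_\infty(u)$ depending only on $\tilde
z$. Thus \eqref{eq:charts} defines $e_+$ near $\{f=0,\ s\neq0\}$ and $e_-$ near
$\{f=0,\ t\neq0\}$. They agree on $f=0$, and $je_\pm=e_\mp j$.

By Lemma~\ref{l:exp}(ii), the fibre derivative of $e_\pm$ along $f=0$ is the
inclusion $V\subset W$. Let $v(z,\tilde z)\in\cT_{\zeta_0}$ be the vector
$\bar\sigma\in H_u$. Then $\Exp_{\zeta_0}(v(z,\tilde z))$ is the point
$j\sigma(\bar{\tilde z})$ of $\cZ$. Differentiating with respect to $\tilde z$
and using Lemma~\ref{l:exp}(ii), we find that the quaternionic structure of
$W|_S$ satisfies~\eqref{eq:j}. Since $F$ is a splitting, we have a cap.

At a point of $S$, the tangent vector $\partial/\partial z^l\in\Hom(H,W/H)$
sends $\sigma$ to $\partial_l\sigma$ and $\bar\sigma$ to $0$. So modulo $V$,
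the derivative of $e_\pm$ along $f=0$ sends $\partial/\partial z^l$ to
$s\,\partial_l\sigma$, and likewise $\partial/\partial\tilde z^l$ to
$t\,j(\partial_l\sigma)$. Hence $e_\pm$ are local biholomorphisms where $f=0$
and $st\neq0$. The germ $\Phi$ is therefore defined, is the identity on $f=0$,
and satisfies $j\Phi j^{-1}=\Phi^{-1}$.

We now prove that $\Phi$ decays. Both $y\circ e_+$ and $y\circ e_-$ have the
form~\eqref{eq:asymp}, with the same $\lambda$. For $e_+$ this holds because it
defines a cap, and for $e_-$ it is Lemma~\ref{l:exp}(i). In the expression
\[
y(e_-(w+\xi))-y(e_+(w))
\]
the unbounded terms $(a,0)$ cancel. By~\eqref{eq:transl}, it is holomorphic in
$(z,\tilde z,s^{-1},t,f,\xi)$ near $(0,0,0,1,0,0)$. It vanishes when $\xi=0$
and either $s^{-1}=0$ or $f=0$. Its $\xi$-derivative is invertible
by~\eqref{eq:jac}. By the implicit function theorem, its zero set is the graph
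of a function $\xi$ which is holomorphic at $s=\infty$, and vanishes on
$s^{-1}=0$ and on $f=0$. Near $f=0$, this function is $\Phi-\id$.

Interchanging $e_+$ and $e_-$ gives the same conclusion for $\Phi^{-1}-\id$.
Conjugating by $j$, we see that $\Phi-\id$ is holomorphic at $t=\infty$ and
vanishes on $t^{-1}=0$. By Lemma~\ref{l:laurent}, $\Phi$ is a decaying map, and
Lemma~\ref{l:cayley} gives its potential. The maps $e_\pm$ and the germs of
$\cZ$ at the two poles then identify $\cZ$ with the cone of Step~4.
\end{proof}

\subsection{Proof of Theorem~\ref{t:unimod}}

Suppose that $\cZ$ is standard, with volume form $\nu$. Then
$e_+^*\nu=\Delta\,dw$ and $e_-^*\nu=\Delta^*dw$, so
\begin{equation}\label{eq:vol}
\Delta\,dw=\Phi^*(\Delta^*dw),\quad\text{or equivalently}\quad
\Psi_{-\ii X}^*(\Delta\,dw)=\Psi_{\ii X}^*(\Delta^*dw).
\end{equation}
By~\eqref{eq:asymp}, $\Delta$ is holomorphic at $s=\infty$, so $\Delta^*$ is
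holomorphic at $t=\infty$. Since $\Phi$ is a decaying map, \eqref{eq:vol} shows
that $\Delta$ is holomorphic at $t=\infty$ and equals $\Delta^*$ on $t^{-1}=0$.
Applying $*$ and Lemma~\ref{l:laurent}, we conclude that the cap is unimodular.

Conversely, suppose that the cap is unimodular. A regular function of degree
zero depends only on $(z,\tilde z)$ when $f=0$, so $\Delta$ does not vanish
there. If~\eqref{eq:vol} holds, the forms $\nu$, $\Delta\,dw$, $\Delta^*dw$ and
$\bar\nu$ patch together, and $\cZ$ is standard.

The form $\nu$ of a unimodular cap is unique up to a real constant. Indeed, let
$\varphi$ be the pullback by $e$ of the ratio of two such forms. It is regular
and extends over $t=0$, so its series does not involve $t$. The series of
$\varphi^*$ then does not involve $s$. As $\varphi-\varphi^*$ decays,
$\varphi=\varphi^*$, and this function depends only on $(z,\tilde z)$. It
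therefore equals its value on $L^\times$, which is a real-valued holomorphic
function on $S$, hence constant.

It remains to show that, for a trace-free potential $X_0$, equation
\eqref{eq:vol} has a unique solution $X=X_0+gf$ with $g$ real and decaying of
degree zero. If $r=0$, decaying functions of degree zero vanish, so
$\Delta=\Delta^*$ and there is nothing to prove. Let $r>0$.

The logarithm of the ratio of the two sides of the second equation
in~\eqref{eq:vol} is a holomorphic function of $x$, $g$ and $\partial
g=(\partial_ag,\partial_bg,\partial_fg)$ near the origin. On $s^{-1}=t^{-1}=0$,
both $X_0$ and $\partial X_0$ vanish, and $\Delta=\Delta^*$ depends only on
$(z,\tilde z)$. By~\eqref{eq:delta}, the logarithm there is
\[
\log\frac{\det(1+\ii\,\partial_f(gf))}{\det(1-\ii\,\partial_f(gf))}
=2\ii\,(2rg+f\cdot\partial_fg)+O\bigl(|(g,\partial g)|^2\bigr).
\]
Thus \eqref{eq:vol} takes the form
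\[
f\cdot\partial_fg=-2rg+\cR(x,g,\partial g),
\]
where $\cR$ is holomorphic, $\cR(x,0,0)$ decays, and $\cR$ vanishes to second
order in $(g,\partial g)$ on $s^{-1}=t^{-1}=0$.

Put $x_\tau=(z,\tilde z,\tau s^{-1},\tau t^{-1},f)$ and
$\varphi(\tau,x)=g(x_\tau)$. For $g$ of degree zero, the equation becomes
\begin{equation}\label{eq:BB}
\tau\partial_\tau\varphi=-2r\varphi+\cR\bigl(x_\tau,\varphi,
\tau\partial_a\varphi,\tau\partial_b\varphi,\partial_f\varphi\bigr).
\end{equation}
The vector fields $\partial_a,\partial_b,\partial_f$ are holomorphic in $x$, so
the theorem of G\'erard and Tahara applies, with $\partial_\varphi B(0)=-2r$.
Hence \eqref{eq:BB} has a unique holomorphic solution with $\varphi(0,x)=0$.
This proves that $g$ is unique.

For existence, note that \eqref{eq:BB} is invariant under multiplication of
$(\tau,a,b)$, or of $(a,b,f)$, by a unit complex number. So is its solution,
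which is therefore $g(x_\tau)$ for a regular function $g$ of degree zero. The
equation restricts to an equation of the same type on each of the hypersurfaces
$s^{-1}=0$ and $t^{-1}=0$, where zero is a solution. So $g$ decays. Applying $*$
to~\eqref{eq:vol} shows that $g^*$ is also a solution, so $g$ is real. By
uniqueness the local solutions patch over $S$.

The last assertion follows from Theorem~\ref{t:main} and the uniqueness of the
standard cone. \qed

\subsection{Proof of Theorem~\ref{t:circle}}

We first restate the development of~\cite[\S1.4, \S\S2.5--2.7]{BC} in our
notation.

\begin{lemma}\label{l:cproj}
Let $L$ be a holomorphic line bundle. Real-analytic connections $D$ on $A$ of
type $(1,1)$ which satisfy $D^{0,1}=\dbar$ and \eqref{eq:Dsigma} correspond
bijectively to real-analytic pairs $(\Pi_c,\nabla)$ of type $(1,1)$, where
$\nabla$ is a connection on $\cL$ with $\nabla^{0,1}=\dbar$.
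\end{lemma}
\begin{proof}
Such a $D$ is a holomorphic family of flat connections on $A$ along the leaves
$\tilde z=\mathrm{const}$. Locally on a leaf it identifies the fibres of $A$
with one vector space $A_0$. By~\eqref{eq:Dsigma}, the subbundle $L$ then
defines a local isomorphism of the leaf and $L$ with $\Proj(A_0)$ and
$\cO(-1)$. Conversely, such an isomorphism determines $D$, because
$J^1\cO(1)$ is canonically trivial with fibre $A_0^*$.

Up to $\GL(A_0)$, such an isomorphism is a flat projective structure on the
leaf, together with a flat connection on $\det A=\cL^{-(m+1)}$. Letting $\tilde
z$ vary, we obtain $\Pi_c$ and $\nabla^{1,0}$.
\end{proof}

Linear data determine an equivariant \emph{linear cap}. Give $\bar A\ds F$ the
holomorphic structure $D^{0,1}$. Let $\cY_0=L^\times\times_S(\bar A\ds F)$,
which is a cone over $N=L^*\tp(\bar A\ds F)$. Let $e_0\colon V\to\cY_0$ be
induced by $\bar L\subset\bar A$. By~\eqref{eq:Dsigma} this is a cap, and its
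bundle with connection is $(W,D)$.

Conversely, in any equivariant cap the weight subbundles of $W$ are
holomorphic, and $j$ reverses weights. So they are preserved by $D$. As $A$ and
$jA$ are the subbundles of weights $-k/2$ and $k/2$, Lemma~\ref{l:cproj} shows
that the cap has underlying linear data.

\smallbreak\noindent\emph{Proof of \textup{(1)}.} Apply Theorem~\ref{t:main} to
the linear cap and an invariant potential; the argument is the same for any
equivariant cap. The circle acts on the charts of Step~4, hence on a
neighbourhood of $S$ in $M$. The fixed subbundle of $TM|_S=\Hom(L,W/H)$ is
$\Hom(L,A/L)=TS$. So $S$ is a fixed component, and its weight is that of
$\Hom(L,\bar L)$, namely $k$.

The invariant complement of $TS$ is $J$-invariant, and contains $I(TS)$ for all
$I\in\qs$ anticommuting with $J$. As in~\cite[\S1.2]{BC}, it follows that the
quaternionic connections project along this complement to c-projectively
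equivalent torsion-free complex connections on $S$.

To identify their class we use~\cite[Proposition~3.1]{BC}. It says that a
complexified quaternionic connection restricts to the manifold of twistor lines
through a point $\zeta$, and induces there the projective structure of
$\Proj(T_\zeta Z)$. A leaf $\tilde z=\mathrm{const}$ of $\Sc$ consists of
invariant lines through $\zeta_\infty$. It is open in the projective subspace
defined by the weight $-k/2$ part of $\cT_{\zeta_\infty}$, via $u\mapsto L_u$.
Along this leaf $D$ is the trivialization $W\cong\cT_{\zeta_\infty}$, so this
map is the development of Lemma~\ref{l:cproj}. The induced c-projective
structure is therefore $\Pi_c$.

\smallbreak\noindent\emph{Proof of \textup{(2)}.} Lift the action to the
standard cone. The set $J(S)$ is a fixed component of a holomorphic circle
action on $Z$, so it is a complex submanifold. Since $j$ reverses weights, $L$
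has weight $-k/2$. The fixed part of $TZ=\Hom(L,W/L)$ along $J(S)$ is its
tangent bundle, so $A$ is the whole subbundle of weight $-k/2$, and $jA$ is the
whole subbundle of weight $k/2$. By Lemma~\ref{l:tc}, $S$ is totally complex,
in agreement with~\cite{Has}. The only invariant splitting is the sum of the
remaining weight subbundles.

Theorems~\ref{t:main} and~\ref{t:unimod} are natural, so they give the stated
bijection. Finally, let $\nu$ be the volume form of a unimodular cap.
By~\eqref{eq:jac}, $\Delta|_{f=0}$ is the value of $\nu|_S\in\det W^*$ on the
coordinate frame. Thus $\nu|_S$ is real as well as holomorphic, and hence
$D$-parallel. So the linear data are unimodular.

\smallbreak\noindent\emph{Proof of \textup{(3)}.} The normal bundle of $J(S)$
is $N$, and the weights of $F$ are symmetric about zero. So $S$ is extremal if
and only if they lie in $(-k/2,k/2)$. Fix linear data with this property. We
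classify the equivariant caps over them.

By averaging homogeneous coordinates over the circle, we find, locally on $S$,
an equivariant isomorphism $\cY\cong\cY_0=L^\times\times_SN$ which is the
identity on $L^\times$ and on $W$. Invariant power series on the fibres of $N$
are constant. So $e$, and any change of this isomorphism, preserves the
projection to $L^\times$ and is polynomial on the fibres. The coordinates on
$L^*\tp\bar A$ have the top weight $k$, and cannot occur in nonlinear terms.
Hence $e=\gamma\circ e_0$ for a unique real-analytic section $\gamma$ of $\cG$.
Changing the isomorphism multiplies $\gamma$ on the left by an arbitrary
holomorphic section.

The form $\beta=\gamma^{-1}\dbar\gamma$ is therefore globally defined, and it
satisfies $\dbar\beta+\frac12[\beta,\beta]=0$. Conversely, apply the Frobenius
theorem on the leaves $z=\mathrm{const}$ of $\Sc$. It shows that a
real-analytic solution $\beta$ is locally $\gamma^{-1}\dbar\gamma$, with
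$\gamma$ unique up to a holomorphic left factor. These factors glue local
copies of $\cY_0$ into a cap. Thus caps over the given linear data correspond
bijectively to the forms $\beta$.

By (2), it remains to show that these caps are unimodular when the linear data
are. Let $\nu_0$ be a real parallel volume form on $W$. It is holomorphic, and
defines a volume form on $\cY_0$ which is constant along the fibres of $N$. The
elements of $\cG$ have unipotent Jacobian matrices, so this gives a global
volume form $\nu$ on $\cY$.

Write $e_0(w)=(a,\eta)$, using holomorphic frames of $\bar A$ and $F$. Modulo
$da$, the differential of $\gamma(\eta)$ is the Jacobian matrix of $\gamma$
applied to $d\eta+\beta(\eta)$. The $\bar A$-component of $d\eta$ is $db$ in
the coordinate frame. Its $F$-component is $df$ modulo $db$. The form
$\beta(\eta)$ is a combination of the $d\tilde z^l=t^{-1}(db^l-\tilde
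z^ldb^0)$, whose coefficients are polynomials in $f$ and $s^{-1}$ divisible by
$s^{-1}$. The determinant which computes $\Delta$ is thus block triangular, and
$\Delta$ differs by a decaying function from the value of $\nu_0$ on the
coordinate frame. That value is real, so the cap is unimodular. \qed

\section{Examples and applications}\label{s:ex}

\subsection{Maximal totally complex submanifolds}

Let $r=0$. There is then no splitting to choose, and $X=0$.

For a circle action with $k=1$ we also have $\nil=0$, so the cap is linear. Our
$L$ and $N=L^*\tp\bar A$ are the bundles $\cL_{1,0}^*$ and $\mathscr V^{0,1}$
of~\cite{BC}, and $e_0$ induces their blow-down $\phi_{0,1}$. Hence Step~4
reproduces their twistor space near $K$, and Theorem~\ref{t:circle} reduces
to~\cite[Theorems~3 and~4]{BC}. It also shows which of their manifolds are
isomorphic: each equivariant germ comes from exactly one triple
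$(\Pi_c,\cL,\nabla)$, up to isomorphism, in which $\nabla$ is unitary.

Without symmetry, the classification can be stated with no reference to cones.
It is a quaternionic counterpart of Mayrand's construction~\cite{May}.

\begin{cor}
Germs of quaternionic $4n$-manifolds along totally complex submanifolds of
dimension $2n$ correspond bijectively, up to isomorphism, to the following
data:
\begin{itemize}
\item a germ of a complex $(2n+1)$-manifold $Y$ along a complex $n$-dimensional
submanifold $S$, with normal bundle $N$;
\item a real-analytic hermitian line bundle $U\to S$;
\item a germ along the zero section of a real-analytic, fibrewise holomorphic
map $\epsilon\colon U\to Y$, equal to the identity on $S$, whose derivative
embeds $U$ in $N$ so that $\dbar$ induces an isomorphism $T^{0,1}S\tp U\to
N/U$.
\end{itemize}
\end{cor}
\begin{proof}
Given $M$, take $Y$ to be the germ of $Z$ along $J(S)$, and $U=L^*\tp\bar L$ to
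be the complement of the south poles in $Z|_S$. Conversely, such data lift
locally to a cap: take $\cY=Y\times\C^\times$ and $e(s,t)=(\epsilon(t/s),s)$ in
a unitary frame of $U$. The condition on $\epsilon$ is the cap condition, since
$W/A=L\tp N$. As $\Phi=\id$, the manifold $Z$ and its real structure depend only
on $(Y,U,\epsilon)$, and so are globally defined. Theorem~\ref{t:main} shows
that the two constructions are mutually inverse.
\end{proof}

\subsection{Failure of rigidity in higher codimension}

\begin{cor}
All unimodular linear data are the canonical linear data of a fixed component.
If $r=0$, they determine the equivariant germ. If $r>0$, they are shared by a
family of germs parametrized by an infinite-dimensional vector space. Two
members of this family are equivariantly isomorphic by a map fixing $S$
pointwise only if they are related by the finite-dimensional group of
automorphisms of the linear data over $\id_S$.
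\end{cor}
\begin{proof}
For $\beta=0$, the computation of $\Delta$ in the proof of
Theorem~\ref{t:circle}(3) does not use the weights. So the linear cap is
unimodular, and Theorem~\ref{t:circle}(2) applies to it. The case $r=0$ follows
from Theorem~\ref{t:circle}(3). For $r>0$ we must show that the invariant
trace-free potentials form a space of infinite dimension.

On a fibre of $F$, choose linear coordinates of pure weight such that $f^1$ and
$f^2$ have opposite weights. For every $p\geq1$,
\[
(st)^{-p}(f^1f^2)^p\bigl(f^1\partial/\partial f^1-f^2\partial/\partial f^2\bigr)
\]
is invariant and trace-free. The antilinear involution $*$ preserves these
properties. Hence the real-analytic bundle of real invariant trace-free tensors
$X_{pp}$ has positive rank, and so it has nonzero real-analytic
sections~\cite{Gra}.
\end{proof}

The simplest new case has $k=2$, with the circle acting trivially on $F$. Then
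$\nil=\Sym^2F^*\tp L\tp\bar A$ is abelian, so $\beta$ is any real-analytic
$\dbar$-closed $(0,1)$-form with values in this bundle. An invariant potential
has $F$-valued terms $X_{pp}$, $A$-valued terms $X_{p,p+1}$, and the conjugates
of the latter.

\subsection{Normal forms at a point}

Let $S$ be a point. Then $e$ is a local biholomorphism, so we may take
$\cY=V=\C^2\ds\C^{2n}$ and $e=\id$. This cap is unimodular, and
\[
\Phi=(\id+\ii X)\circ(\id-\ii X)^{-1}.
\]

\begin{cor}\label{c:point}
Germs of quaternionic $4n$-manifolds at a point, marked with a compatible
complex structure $J$ at that point and a splitting $F$, correspond bijectively
to the orbits of $\C^\times\times\GL(n,\HQ)$ on the vector space of trace-free
potentials on $\C^2\ds\C^{2n}$.

Near any fixed point, triholomorphic or not, a quaternionic circle action
arises from a circle action on $L$ and $F$ and an invariant trace-free
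potential. These are unique once invariant $J$ and $F$ are chosen, and all of
them occur.
\end{cor}
\begin{proof}
The first part is Theorem~\ref{t:unimod}. For the second, a circle acting on a
twistor line fixes a point $J$, and by compactness it preserves a
$j$-invariant complement $F$ to $H$ in $W$. Now use naturality.
\end{proof}

Metrics can be recognized in this normal form. Unconstrained prepotentials for
hyperk\"ahler metrics are known from harmonic superspace (see~\cite{DS}). The
function $h$ below is canonical, and so it inherits the symmetries of the
structure which fix the point and $J$.

Let $P_F$ be a real nondegenerate bivector on $F$. For $\kappa\in\R$, put
$P_\kappa=P_F+\kappa\,\partial_s\wedge\partial_t$.

\begin{prop}
Let $h$ be a real decaying function of degree two on $\C^2\ds F$. The potential
$X=P_\kappa(dh)$ yields a pseudo-hyperk\"ahler germ if $\kappa=0$, and a
pseudo-quaternionic K\"ahler germ of nonzero scalar curvature if $\kappa\neq0$.
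Every such germ arises in this way, from a function $h$ which is determined by
its twistor data and the choice of $J$.
\end{prop}
\begin{proof}
A metric of the second kind amounts to a real holomorphic contact form on $Z$
which is nonzero on the twistor lines~\cite{Sal0,LeB,Ward}. Equivalently, it is
a twistor cone with a real symplectic form of degree two which is nonzero on
the planes $H_u$. In this case we take $F=H^\perp$. A structure of the first
kind amounts to a twistor cone with a homogeneous $j$-equivariant submersion
$\pi\colon\cZ\to\C^2\setminus0$ and a real symplectic form of degree two along
its fibres~\cite{HKLR}. In this case we take $F=\ker d\pi$.

The associated Poisson bivector, and $d\pi$, are holomorphic sections of tensor
bundles of $\cT$. So they are constant along each twistor line in the canonical
trivialization. By Lemma~\ref{l:exp}(ii), applied to all the lines through a
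pole, they have constant components in the charts $e_\pm$, and these components
are the same in both charts. Thus the additional structure exists, with the
given $F$, exactly when $\Phi$ preserves some $P_\kappa$, and also preserves $s$
and $t$ if $\kappa=0$.

For a constant symplectic form $\Omega$,
\[
(\id+\ii X)^*\Omega-(\id-\ii X)^*\Omega=2\ii\,d(\Omega(X,\cdot)).
\]
Apply this on $\C^2\ds F$ if $\kappa\neq0$, and on the fibres of $(s,t)$ if
$\kappa=0$. The condition on $\Phi$ becomes $X=P_\kappa(dh)$, for a unique $h$
of degree two which vanishes on $f=0$. This function is real, and it decays
because $\partial_fh$ does. Conversely, the derivatives of a decaying function
decay, so every $h$ in the statement gives a potential.
\end{proof}

\end{document}
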